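\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=430pt,heightrounded]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dist}{\operatorname{dist}}

\title[Stability of the tumor patches]{Tumor growth with nutrients: a short proof of the stability of the tumor patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kim and Lelmi on a tumor growth model with nutrients: if the boundary of the tumor patch without nutrient diffusion is regular, then it is the Hausdorff limit of the patch boundaries as the diffusion coefficient $D$ tends to zero. The proof starts from the weak formulation and applies the maximum principle to an exponentially weighted time integral of the pressure. It also shows that, with no regularity assumption, the convergence holds at all but countably many times.

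\medskip

\noindent\textbf{Mathematical Subject Classification (MSC2020)}: 35R35 (primary), 35B35, 35Q92.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the following model for a tumor that feeds on a nutrient, posed in $\R^d\times[0,\infty)$:
\begin{equation}\label{eq:model}
\begin{cases}
\partial_t\rho-\operatorname{div}(\rho\nabla p)=n\rho,\qquad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,\\
\partial_t n-D\Delta n=-n\rho.
\end{cases}
\end{equation}
The unknowns are the cell density $\rho$, the nutrient concentration $n$, and the pressure $p$ that enforces the constraint $\rho\le1$. The constant $D\ge0$ is the diffusivity of the nutrient. We refer to \cite{PQV,MRS,JKT} for background. A density that starts as a characteristic function remains one, and the set it describes is called the \emph{tumor patch}.

\medskip

For $D>0$, simulations show fingers growing from the patch \cite{MRS}. For $D=0$, Jacobs, Kim and Tong \cite{JKT} found conditions under which its boundary becomes regular in finite time. Kim and Lelmi \cite{KL} connected the two regimes: once the boundary for $D=0$ is regular, the boundaries for $D>0$ converge to it in the Hausdorff distance as $D\to0$. Their proof uses two time-discrete schemes and $BV$ estimates to reach the strong $H^1$ convergence of the pressure. It then controls the interior of the patch by a weak Harnack inequality, and the exterior by a moving barrier.

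\medskip

We replace all of these steps by the study of one function. If $M$ is an upper bound for the initial nutrient and $p_D$ is the pressure with diffusivity $D$, we set
\begin{equation}\label{eq:u}
u_D(t):=\int_0^t e^{M(t-s)}p_D(s)\,ds .
\end{equation}
The patch is the set $\{u_D(t)>0\}$. An $L^1$ comparison and Gronwall's inequality show that $u_D(t)$ converges uniformly as $D\to0$, and this keeps the boundaries away from the interior of the limit patch. Thanks to the weight, $\Delta u_D\ge1$ in the part of the patch that lies outside the initial one. Hence a finger of length $r$, however thin, forces $u_D$ to reach the height $r^2/2d$, and uniform convergence excludes fingers as well. Without the weight the Laplacian would be $1-\int_0^t n_D\rho_D\,ds$, which has no sign. The only remaining obstruction is a hole that closes exactly at time $t$, and regularity is needed only to rule this out.

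\medskip

The tools are not new. Up to a factor depending on $t$, \eqref{eq:u} is the weighted Baiocchi transform of Mellet, Perthame and Quir\'os \cite{MPQ}, who used it in a model without nutrients to identify the patch and study its boundary. For \eqref{eq:model}, the unweighted transform appears in \cite{JKT}, together with an $L^1$ contraction for $D=0$, in the barrier argument of \cite{KL}, and in the work of Collins, Jacobs and Kim \cite{CJK} on $D>0$. Lemmas~\ref{lem:mono} and~\ref{lem:u}\eqref{it:patch} are versions of facts known from these papers, which we reprove. The quadratic lower bound is Caffarelli's nondegeneracy lemma \cite{Caf}, and combining it with uniform convergence is standard for the obstacle problem. Tong and Zhang \cite{TZ} pointed out, for the incompressible limit, that closing holes obstruct the convergence of boundaries at a fixed time; such holes are analyzed in \cite{CKM}. Our contribution is to show that these tools settle the limit $D\to0$ directly.

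\medskip

Section~\ref{sec:main} contains the statements. Section~\ref{sec:prelim} recalls the notion of weak solution and lists the properties of $u_D$. All proofs are in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

Throughout, $n_0$ is measurable with $0<\lambda\le n_0\le M$, and $\rho_0$ is the characteristic function of a bounded set of positive measure.

\medskip

\textbf{Notation}. For each $D\ge0$, $(n_D,\rho_D,p_D)$ is a weak solution of \eqref{eq:model} with data $(n_0,\rho_0)$, in the sense of Definition~\ref{def:weak}. For $t>0$ we put
\[
\Omega_D(t):=\{u_D(t)>0\},\qquad P_D(t):=\{p_D(t)>0\},\qquad \Gamma_D(t):=\partial P_D(t).
\]
The pointwise meaning of $p_D(t)$ is discussed in Section~\ref{sec:patch}. We omit the subscript when $D=0$. Balls are open, $\|\cdot\|_q$ is the norm of $L^q(\R^d)$, and $d_H$ is the Hausdorff distance.

\begin{theorem}[Hausdorff convergence of the tumor patches]\label{thm:main}
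The convergence
\begin{equation}\label{eq:conv}
\lim_{D\to0}d_H(\Gamma_D(t),\Gamma(t))=0
\end{equation}
holds
\begin{enumerate}[(a)]
\item for every $t>\hat t$, if $\hat t\ge0$ is such that $\Gamma(s)$ is uniformly $C^1$ for $s\ge\hat t$;\label{it:reg}
\item for all but countably many $t>0$, with no assumption on $\Gamma$.\label{it:count}
\end{enumerate}
\end{theorem}

As in \cite{KL}, the hypothesis in \eqref{it:reg} means that the sets $P(s)$ are $C^1$ domains uniformly in $s$, so that they have exterior cones of a fixed size. We use only the following consequence: for each $T$ there are $\theta,r_0>0$ such that
\begin{equation}\label{eq:density}
|B_r(y)\setminus P(s)|\ge\theta r^d\qquad\text{for }\hat t<s\le T,\quad y\in\Gamma(s),\quad r\le r_0 .
\end{equation}

\begin{remark}\label{rem:KL}
Part \eqref{it:reg} is \cite[Theorem 2.1]{KL}, without the hypotheses $\rho_0\in BV$ and $\nabla n_0\in L^2_{loc}$. (A bounded initial patch is also required there, by the existence theorem.) That statement lists $n_0>1$ as an alternative hypothesis. However, it defines $\hat t$ only through the regularity of $\Gamma$, and \cite[Remark 2.2]{KL} reduces the alternative to regularity by quoting \cite[Theorem 2.7]{JKT}. The quoted result says the following. Suppose that $n_0\ge1$ is $C^1$, that the initial patch is an open subset of $B_r$, and that the superlevel sets $S$ of $n_0$ satisfy $r$-reflection: $B_r\subset S$, and for each hyperplane missing $B_r$ the mirror image of the far part of $S$ lies in $S$. Then, after a finite time $\hat t$, the boundary $\partial\Omega(t)$ is $C^{1,\alpha}$, uniformly on bounded time intervals.

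With this $\hat t$, part \eqref{it:reg} covers the case $n_0>1$ exactly as the proof in \cite{KL} does. We do not claim that $n_0>1$ alone, without such structural conditions, produces a time $\hat t$; the quoted result does not give this. For those data, part \eqref{it:count} applies.
\end{remark}

The stability estimate behind Theorem~\ref{thm:main} is the following.

\begin{proposition}[Uniform convergence of $u_D$]\label{prop:unif}
Let $T>0$. The sets $\Omega_D(t)$ with $D\ge0$ and $t\le T$ lie in a common ball, and
\[
\lim_{D\to0}\ \sup_{0<t\le T}\big(\|\rho_D(t)-\rho(t)\|_1+\|u_D(t)-u(t)\|_\infty\big)=0 .
\]
\end{proposition}

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak solutions}

\begin{definition}\label{def:weak}
Nonnegative functions $(n_D,\rho_D,p_D)$ form a weak solution of \eqref{eq:model} if, for every $T>0$,
\[
n_D\in L^\infty(\R^d\times(0,T)),\qquad \rho_D\in C([0,T];L^1(\R^d)),\qquad p_D\in L^2(0,T;H^1(\R^d)),
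\]
if $\rho_D\le1$ and $p_D(1-\rho_D)=0$ a.e., and if
\begin{equation}\label{eq:weak}
\partial_t\rho_D-\Delta p_D=n_D\rho_D,\qquad \partial_tn_D-D\Delta n_D=-n_D\rho_D
\end{equation}
in the sense of distributions, with initial values $\rho_0$ and $n_0$.
\end{definition}

This is \cite[Definition 3.1]{KL} without its $BV$ requirements. For existence and uniqueness with $BV$ data see \cite[Theorem 2.2]{JKT} and \cite[Theorem 3.3]{KL}. Our results apply to any family of weak solutions, so we use neither theorem.

Let $S_\tau:=e^{\tau\Delta}$ be the heat semigroup. Since bounded solutions of the heat equation are unique,
\begin{equation}\label{eq:duhamel}
n_D(t)=S_{Dt}n_0-\int_0^tS_{D(t-s)}(n_D\rho_D)(s)\,ds .
\end{equation}
This formula defines $n_D(t)$ for every $t$ and shows that $n_D\le M$. The function $e^tn_D$ solves the heat equation with the source $e^t(1-\rho_D)n_D\ge0$. Therefore
\begin{equation}\label{eq:nbounds}
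\lambda e^{-t}\le n_D(t)\le M .
\end{equation}

\subsection{The tumor patch}\label{sec:patch}
The next two lemmas hold for every $D\ge0$.

\begin{lemma}\label{lem:mono}
If $s\le t$, then $\rho_D(s)\le\rho_D(t)$ a.e. Moreover, for a.e.\ $t$ we have $-\Delta p_D(t)=n_D(t)$ in every open set where $\rho_D(t)=1$ a.e.
\end{lemma}

Multiplying the density equation at time $s$ by $e^{M(t-s)}$ and integrating over $(0,t)$ gives
\begin{equation}\label{eq:elliptic}
\Delta u_D(t)=\rho_D(t)-g_D(t),\qquad g_D(t):=e^{Mt}\rho_0-\int_0^te^{M(t-s)}(M-n_D(s))\rho_D(s)\,ds .
\end{equation}
Here $g_D(t)\in L^1(\R^d)$, and \eqref{eq:nbounds} gives
\begin{equation}\label{eq:g}
-e^{Mt}\le g_D(t)\le e^{Mt}\rho_0 .
\end{equation}
Thus $u_D(t)\in H^1\cap W^{2,q}_{loc}$ for all $q<\infty$. We use its continuous representative, so that $\Omega_D(t)$ is open.

\begin{lemma}\label{lem:u}
For every $t>0$ the following hold.
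\begin{enumerate}[(i)]
\item $\rho_D(t)=\chi_{\Omega_D(t)}$ a.e.\label{it:patch}
\item If $0\le s<t$ and $\rho_D(s)=1$ a.e.\ in a ball $B$, then $B\subset\Omega_D(t)$.\label{it:fill}
\item If $x\in\Omega_D(t)$ and $\rho_0=0$ a.e.\ in $B_r(x)$, then $\max_{\partial B_r(x)}u_D(t)\ge r^2/2d$.\label{it:nondeg}
\end{enumerate}
\end{lemma}

Definition~\ref{def:weak} determines $p_D$ only almost everywhere, so a convention is needed to speak of $\Gamma_D(t)$. By the two lemmas, for a.e.\ $t$ the function $p_D(t)\in H^1$ is nonnegative, vanishes a.e.\ outside $\Omega_D(t)$, and solves $-\Delta p_D(t)=n_D(t)$ in $\Omega_D(t)$. At the remaining times we let $p_D(t)$ be any function with these properties, for instance the solution in $H^1_0(\Omega_D(t))$. Point values are upper limits of averages over shrinking balls. Since $n_D>0$, the strong maximum principle yields
\begin{equation}\label{eq:P}
\Omega_D(t)\subset P_D(t)\subset\overline{\Omega_D(t)},\qquad \chi_{P_D(t)}=\rho_D(t)\ \text{ a.e.}
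\end{equation}
Nothing else about $P_D(t)$ is used, so Theorem~\ref{thm:main} holds under every convention that satisfies \eqref{eq:P}.

\section{Proofs}\label{sec:proofs}

\subsection{Structure of weak solutions}
In this subsection $D\ge0$ is fixed, and we drop it from the notation. The first proof uses a maximum-in-time argument from the theory of congested transport; see \cite{DM}, and the proof of \cite[Proposition 2.3]{KL} for a one-sided version.

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
By \eqref{eq:weak}, for each $\xi\in H^1(\R^d)$ the function $s\mapsto\int\rho(s)\xi\,dx$ is absolutely continuous, with derivative $\int(n\rho\xi-\nabla p\cdot\nabla\xi)\,dx$. Almost every $t>0$ is a Lebesgue point of $s\mapsto(n\rho,\nabla p)(s)\in L^2(\R^d)$ and satisfies $p(t)(1-\rho(t))=0$. Fix such a $t$. If $\xi\ge0$ and $\xi(1-\rho(t))=0$, then $\int\rho(s)\xi\,dx$ is maximal at $s=t$, because $\rho\le1$. Hence, at time $t$,
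\[
\int\nabla p\cdot\nabla\xi\,dx=\int n\rho\,\xi\,dx .
\]
This gives the second assertion. Now take $\xi=\varphi\min(p(t)/\epsilon,1)$ with $0\le\varphi\in C_c^\infty$. Discarding the nonnegative term that contains $|\nabla p|^2$ and letting $\epsilon\to0$, we get $\int\nabla p\cdot\nabla\varphi\,dx\le\int n\rho\varphi\,dx$. So $s\mapsto\int\rho(s)\varphi\,dx$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:u}]
\eqref{it:patch} For a.e.\ $s<t$ we have $0\le p(s)(1-\rho(t))\le p(s)(1-\rho(s))=0$. Hence $\rho(t)=1$ a.e.\ in $\Omega(t)$. Almost everywhere on $\{u(t)=0\}$ we have $\Delta u(t)=0$, that is, $\rho(t)=g(t)$. But $g(t)$ takes no value in $(0,1]$: where $\rho_0=0$ we have $g(t)\le0$, and where $\rho_0=1$ we have $\rho\equiv1$ and so $g(t)=1+\int_0^te^{M(t-s)}n\,ds>1$. Thus $\rho(t)=0$ a.e.\ on $\{u(t)=0\}$.

\eqref{it:fill} We have $\rho\equiv1$ in $B\times(s,t)$, so $-\Delta p=n$ there. The function $v:=\int_s^te^{M(t-\sigma)}p(\sigma)\,d\sigma$ satisfies $0\le v\le u(t)$, and $-\Delta v\ge c>0$ in $B$ by \eqref{eq:nbounds}. Writing $B=B_r(x)$, the maximum principle gives $u(y,t)\ge c\,(r^2-|y-x|^2)/2d>0$ for $y\in B$.

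\eqref{it:nondeg} In $V:=B_r(x)\cap\Omega(t)$ we have $\rho(t)=1$ and $g(t)\le0$, so $\Delta u(t)\ge1$. The function $u(y,t)-|y-x|^2/2d$ is therefore subharmonic in $V$. It is positive at $x$, hence at some $y\in\partial V$. This point is not on $\partial\Omega(t)$, where $u(t)=0$, so it is on $\partial B_r(x)$.
\end{proof}

\subsection{Uniform convergence of $u_D$}
We need the classical $L^1$ comparison for monotone elliptic equations \cite{BS}, in the following form.

\begin{lemma}\label{lem:L1}
For $i=1,2$, let $0\le v_i\in H^1(\R^d)$ solve $\Delta v_i=\chi_{\{v_i>0\}}-h_i$, where $\{v_i>0\}$ has finite measure and $h_i\in L^1\cap L^\infty$. Then
\[
|\{v_1>0\}\setminus\{v_2>0\}|\le\|(h_1-h_2)_+\|_1 .
\]
\end{lemma}

\begin{proof}
Let $v=v_1-v_2$. Testing $\Delta v$ with $\min(v_+/\epsilon,1)$ and letting $\epsilon\to0$ gives $\int_{\{v>0\}}\Delta v\,dx\le0$. On $\{v>0\}$ we have $\Delta v=\chi_{\{v_2=0\}}-(h_1-h_2)$, and $\{v>0\}\cap\{v_2=0\}=\{v_1>0\}\setminus\{v_2>0\}$.
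\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
Let $0<t\le T$. By \eqref{eq:elliptic} and Lemma~\ref{lem:u}\eqref{it:patch}, Lemma~\ref{lem:L1} applies to $u_D(t)$. The constants $C$ below do not depend on $D$ or $t$.

\medskip

Step 1. Supports. Let $\rho_0\le\chi_{B_R}$ and $R_t:=Re^{Mt/d}$. Let $U$ be the radial function that vanishes for $r\ge R_t$ and has
\[
U'(r)=\frac{r^d-e^{Mt}\min(r,R)^d}{d\,r^{d-1}}<0\qquad\text{for }0<r<R_t .
\]
Then $\{U>0\}=B_{R_t}$ and $\Delta U=\chi_{B_{R_t}}-e^{Mt}\chi_{B_R}$. By \eqref{eq:g} and Lemma~\ref{lem:L1}, $|\Omega_D(t)\setminus B_{R_t}|=0$. Since $\Omega_D(t)$ is open, it lies in $B_{R_T}$.

\medskip

Step 2. Densities. Put $f_D:=n_D\rho_D$, $a(t):=\|\rho_D(t)-\rho(t)\|_1$ and $b(t):=\|f_D(t)-f(t)\|_1$. Lemma~\ref{lem:L1}, used in both directions, and the definition of $g_D$ give
\begin{equation}\label{eq:a}
a(t)\le\|g_D(t)-g(t)\|_1\le C\int_0^t(a+b)\,ds .
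\end{equation}
To estimate $b$, replace the source in \eqref{eq:duhamel} by the one for $D=0$:
\[
\tilde n_D(t):=S_{Dt}n_0-\int_0^tS_{D(t-s)}f(s)\,ds .
\]
Since $S_\tau$ is a contraction on $L^1$, we have $\|n_D(t)-\tilde n_D(t)\|_1\le\int_0^tb\,ds$. The identity
\[
f_D-f=n_D(\rho_D-\rho)+\rho(n_D-\tilde n_D)+\rho(\tilde n_D-n)
\]
and \eqref{eq:a} then give
\[
a(t)+b(t)\le C\int_0^t(a+b)\,ds+\epsilon_D(t),\qquad \epsilon_D(t):=\|\tilde n_D(t)-n(t)\|_{L^1(B_{R_T})} .
\]
For bounded $h$ we have $\|S_\tau h\|_\infty\le\|h\|_\infty$, and $S_\tau h\to h$ in $L^1_{loc}$ as $\tau\to0$. By \eqref{eq:duhamel} with $D=0$ and dominated convergence, $\int_0^T\epsilon_D\,dt\to0$. Gronwall's inequality yields $\int_0^T(a+b)\,dt\le e^{CT}\int_0^T\epsilon_D\,dt\to0$. So all terms in \eqref{eq:a} tend to zero, uniformly in $t$.

\medskip

Step 3. Conclusion. The function $v:=u_D(t)-u(t)$ vanishes outside $B_{R_T}$, so it is the convolution of $\Delta v$ with the fundamental solution. The latter is locally in $L^{d'}$, where $1/d+1/d'=1$. Since $|\Delta v|\le C$, H\"older's inequality and Step 2 give
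\[
\|v\|_\infty\le C\|\Delta v\|_d\le C\|\Delta v\|_1^{1/d}\le C\|g_D(t)-g(t)\|_1^{1/d}\to0,
\]
uniformly in $t$.
\end{proof}

\subsection{Hausdorff convergence of the tumor patches: Proof of Theorem~\ref{thm:main}}
We call $t>0$ a \emph{closing time} if there is a ball $B$ such that $\rho(t)=1$ a.e.\ in $B$, but $B\not\subset\Omega(t)$. This notion involves only the solution with $D=0$.

\begin{proposition}\label{prop:haus}
If $t>0$ is not a closing time, then \eqref{eq:conv} holds.
\end{proposition}

\begin{proof}
We omit $t$ from the notation.

\medskip

Step 1. The set $\Gamma$ is close to $\Gamma_D$. Let $B$ be a ball centered on $\partial\Omega$. It meets the open set $\Omega$ and is not contained in it. As $t$ is not a closing time, $0<\int_B\rho\,dx<|B|$. By Proposition~\ref{prop:unif}, the same holds for $\rho_D$ for all small $D\ge0$. By \eqref{eq:P}, $B$ then meets both $P_D$ and its complement, so it meets $\Gamma_D$.

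For $D=0$ this shows $\partial\Omega\subset\Gamma$. The opposite inclusion follows from \eqref{eq:P}, so $\Gamma=\partial\Omega$. Covering this compact set by finitely many such balls of radius $\epsilon$, we obtain $\sup_{x\in\Gamma}\dist(x,\Gamma_D)\le2\epsilon$ for all small $D$.

\medskip

Step 2. The set $\Gamma_D$ is close to $\Gamma$. Let $\delta_D:=\|u_D-u\|_\infty$, which tends to zero. Suppose that $x\in\Omega_D$ and $r:=\dist(x,\Omega)>0$. In $B_r(x)$ we have $u=0$, and $\rho_0\le\rho=0$ a.e. Lemma~\ref{lem:u}\eqref{it:nondeg} thus gives $r^2\le2d\,\delta_D$. Since $\Gamma_D\subset\partial\Omega_D$ by \eqref{eq:P}, and $u_D=0$ there, every $x\in\Gamma_D$ satisfies
\[
\dist(x,\Omega)\le\sqrt{2d\,\delta_D}\qquad\text{and}\qquad u(x)\le\delta_D .
\]
So every accumulation point of the sets $\Gamma_D$ as $D\to0$ lies in $\overline\Omega\cap\{u=0\}=\partial\Omega=\Gamma$. As these sets are uniformly bounded, $\sup_{x\in\Gamma_D}\dist(x,\Gamma)\to0$.
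\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:haus}, it remains to locate the closing times. Let $t$ be one, with ball $B$, and pick $x\in B\setminus\Omega(t)$. By Lemma~\ref{lem:u}\eqref{it:fill}, every ball $B'$ with $x\in B'\subset B$ satisfies
\begin{equation}\label{eq:first}
t=\min\{s\ge0:\ \rho(s)=1\text{ a.e.\ in }B'\} .
\end{equation}
We can choose $B'$ with rational center and radius. Hence there are at most countably many closing times, which proves \eqref{it:count}.

For \eqref{it:reg}, suppose that $t>\hat t$. Take $\theta,r_0$ from \eqref{eq:density} with $T=t$, and fix $r\le r_0$ with $B_{2r}(x)\subset B$. For $s<t$ close to $t$, the continuity of $\rho$ in $L^1$ and \eqref{eq:first} give $0<\int_{B_r(x)}\rho(s)<|B_r|$. So $B_r(x)$ contains a point $y\in\Gamma(s)$. Since $\rho(t)=1$ a.e.\ in $B_r(y)\subset B$,
\[
\|\rho(t)-\rho(s)\|_1\ge|B_r(y)\setminus P(s)|\ge\theta r^d .
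\]
Letting $s\uparrow t$ contradicts the continuity of $\rho$. Thus no closing time exceeds $\hat t$.
\end{proof}

\begin{remark}
In case \eqref{it:reg} the convergence is uniform on compact subsets of $(\hat t,\infty)$. Indeed, $\rho$ and $g$ are continuous in time with values in $L^1$, so $u$ is continuous with values in $L^\infty$, by the estimate in Step 3 of the proof of Proposition~\ref{prop:unif}. The proof of Proposition~\ref{prop:haus} then gives $d_H(\Gamma_{D_j}(t_j),\Gamma(t))\to0$ whenever $D_j\to0$ and $t_j\to t>\hat t$. This includes the case $D_j=0$, and the claim follows from the triangle inequality and compactness.
\end{remark}

\end{document}
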